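\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inf}{Inf}

\title{Strong Approximation at a Polynomial Rate for Skew Diffusions\\ and Discontinuous Diffusion Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we consider scalar stochastic differential equations with a bounded measurable drift, an elliptic piecewise Lipschitz diffusion coefficient and finitely many skew interfaces. We show that the solution path can be recovered with mean error $O(n^{-\gamma})$, for some $\gamma>0$, from $n$ sequentially chosen values of the driving Brownian motion. The best rate previously published for a diffusion coefficient with a jump is $1/\log n$. For skew Brownian motion we also show that every method has error at least $c/n$, so the number of values needed for a given accuracy lies between two powers of that accuracy.
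\end{abstract}

\section{Introduction}\label{sec:intro}

The strong approximation problem asks how well the solution of a stochastic differential equation (SDE) can be reconstructed from $n$ values of its driving Brownian motion. For Lipschitz coefficients the Euler scheme has error $O(n^{-1/2})$; see \cite{KP}. An irregular drift does little harm. Dareiotis, Gerencs\'er and L\^e \cite{DGL} obtained essentially the same rate for a bounded measurable drift and regular elliptic noise. For a piecewise smooth drift with jumps, M\"uller-Gronbach and Yaroslavtseva \cite{MGY23} showed that $3/4$ is the best order for fixed evaluation times, and Yaroslavtseva \cite{Y22} reached order $1$ with adaptive ones. Polynomial rates cannot be taken for granted, however. There are systems with smooth bounded coefficients for which every method converges arbitrarily slowly \cite{JMY}, adaptive methods included \cite{Y17}. A survey is given in \cite{MGY24}.

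Much less is available for an irregular diffusion coefficient. When it is H\"older continuous of order $1/2+\alpha$, Gy\"ongy and R\'asonyi \cite{GR} bounded the mean error of the Euler scheme by $Cn^{-\alpha}$ for $\alpha>0$ and by $C/\log n$ for $\alpha=0$. When it is elliptic and has jumps, strong solutions exist by the work of Nakao \cite{Nakao} and Le Gall \cite{LeGall}. For this case Ngo and Taguchi \cite{NT}, in the work closest to ours, proved the bound $C/\log n$ for an integrable piecewise H\"older drift, and $Ce^{C\sqrt{\log\log n}}/\log n$ without integrability. These bounds guarantee accuracy $\varepsilon$ only after a number of evaluations that is exponential in $1/\varepsilon$. Faster schemes such as those of \cite{LM,AKU} approximate the law of the solution, and do not follow a given Brownian path. To our knowledge it has remained open whether any method has a polynomial strong rate, even for a diffusion coefficient that takes two values.

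We show that such a method exists. Let $B$ be a standard Brownian motion and consider
\begin{equation}\label{sde}
X_t=x_0+\int_0^t\mu(X_s)\,\dd s+\int_0^t\sigma(X_s)\,\dd B_s+\sum_{i=1}^d\beta_iL^X(t,a_i),\qquad 0\le t\le1,
\end{equation}
where $a_1<\dots<a_d$ and $L^X(t,a)$ is the symmetric semimartingale local time of $X$ at $a$. We assume the following.
\begin{enumerate}[label=(A)]
\item The function $\mu$ is bounded and Borel. The function $\sigma$ lies between two positive constants and is Lipschitz on each component of $\R\setminus\{a_1,\dots,a_d\}$. Finally, $|\beta_i|<1$ for all $i$.
\end{enumerate}
Then \eqref{sde} has a unique strong solution \cite{LeGall}. The choice $\beta_i=0$ gives the usual SDE with discontinuous coefficients. Other special cases are skew Brownian motion \cite{HS,Lejay} and the refracted skew Brownian motion of Gao, Lv and Zhou \cite{GLZ}.

We use the standard notion of a sequential method; see \cite{HHM}. A \emph{method with $n$ evaluations} observes
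\[
W_i=B_{t_i(W_1,\dots,W_{i-1})},\qquad i=1,\dots,n,
\]
where the maps $t_i:\R^{i-1}\to[0,1]$ are Borel, and returns a Borel function of $(W_1,\dots,W_n)$. The evaluation times need not increase. Our main result, Theorem \ref{thm:main}, gives under (A) an exponent $\gamma>0$ and methods with $n$ evaluations such that
\[
\E\sup_{0\le t\le1}|X_t-\widehat X_t|\le Cn^{-\gamma}.
\]
In the other direction, Theorem \ref{thm:lower} shows that for skew Brownian motion with $0<|\beta|<1$ every method has error at least $c/n$, already at the terminal time. This differs from the reflecting case $|\beta|=1$, where the algorithm of Calvin, Hefter and Herzwurm \cite{CHH} for the Brownian minimum achieves every polynomial order.

One step of our approach resembles the verification argument used in \cite{GLZ} for the optimal dividend problem. There the classical transmission condition
\begin{equation}\label{trans}
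(1+\beta)g'(a+)=(1-\beta)g'(a-)
\end{equation}
removes the local time from the It\^o--Tanaka formula, and the value function is bounded by a supersolution that is checked separately at the interface and away from it. We bound a value function whose state is an \emph{interval} carried by the flow. It measures how hard the image of the interval is to predict from the values of $B$ on a grid. Condition \eqref{trans} makes the length of the interval a martingale, and at the interface the concavity of the supersolution pays for the new uncertainty. It follows that, once $B$ is known on a grid of $2^k$ cells, the solution depends essentially on only polynomially many (in $k$) of those cells. A bisection procedure then follows these cells without reading the whole grid.

Several ideas are borrowed. Resampling the Brownian bridges over a grid is the coupling of noise of \cite{MGY23}, where it serves for lower bounds. The logarithmic test function goes back to Yamada and Watanabe \cite{YW}, and interpolation between two solutions to \cite{LeGall}; both are used in \cite{NT}. The skew Brownian flow and its time reversal were studied in \cite{BC,BK}. Influences and juntas come from the analysis of Boolean functions \cite{Friedgut}, and our rule of keeping every cell that is conditionally likely to matter resembles the likely-query argument of \cite{IR}. The lower bound is an application of the Chapman--Robbins inequality \cite{CR}.

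The paper proceeds as follows. Section \ref{sec:flow} contains estimates for the skew Brownian flow. Section \ref{sec:prune} gives a general condition under which a Brownian functional can be computed from few evaluations, and Section \ref{sec:verify} verifies it for skew Brownian motion. The upper and lower error bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and examples appear in Section \ref{sec:examples}. The auxiliary lemmas are proved in the Appendix.

\section{Estimates for the skew Brownian flow}\label{sec:flow}

In this section we bound the distance between solutions whose driving paths agree on a grid. Fix $0<|\beta|<1$. The letters $c,C$ denote positive constants that depend only on the equation under discussion. Skew Brownian motion solves
\begin{equation}\label{sbm}
X_t=x+B_t+\beta L^X(t,0),\qquad t\ge0.
\end{equation}
With $\varphi_t$ the $N(0,t)$ density, its transition density is (see \cite{Lejay})
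\begin{equation}\label{density}
p_t^\beta(x,z)=\varphi_t(z-x)+\beta\sgn(z)\varphi_t(|x|+|z|).
\end{equation}
The bi-Lipschitz function $S_\beta(x):=x-\beta|x|$ satisfies \eqref{trans} at $0$. Hence $Y=S_\beta(X)$ solves
\begin{equation}\label{obm}
\dd Y_t=\sigma_\beta(Y_t)\,\dd B_t,\qquad \sigma_\beta(y):=1-\beta\sgn(y).
\end{equation}
Write $\omega_{s,t}:=\max_{[s,t]}B-\min_{[s,t]}B$, and recall that $\PP(\omega_{0,t}\ge x)\le4e^{-x^2/(8t)}$.

The next two lemmas collect essentially known facts. Their proofs are deferred to Appendices \ref{app:stab} and \ref{app:flow}.

\begin{lem}\label{lem:stab}
Let $\sigma$ be as in (A). Suppose that $\dd Y_t=b_t\,\dd t+\sigma(Y_t)\,\dd B_t$ and $\dd Z_t=b'_t\,\dd t+\sigma(Z_t)\,\dd B_t$, with deterministic initial values and bounded progressively measurable $b,b'$. Then
\[
\E|Z_t-Y_t|\le|Z_0-Y_0|+\E\int_0^t|b'_s-b_s|\,\dd s .
\]
\end{lem}

For integers $0\le s\le t$, let $\Phi_{s,t}(y)$ be the value at time $t$ of the solution of \eqref{obm} started from $y$ at time $s$.

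\begin{lem}\label{lem:flow}
The maps $\Phi_{s,t}$ can be chosen nondecreasing, right continuous and measurable with respect to the increments of $B$ on $[s,t]$, with $\Phi_{s,u}=\Phi_{t,u}\circ\Phi_{s,t}$. They have the following properties.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $|\Phi_{s,t}(y)-y|\le4\omega_{s,t}$ for all $y$, and $\Phi_{s,t}(y)=y+\sigma_\beta(y)(B_t-B_s)$ whenever $|y|>4\omega_{s,t}$.
\item Almost surely on $\{\beta(B_t-B_s)\ge0\}$, we have $\sgn(\beta)(\Phi_{s,t}(y)-y)\ge(1-|\beta|)|B_t-B_s|$ for all $y$.
\item Let $\Phi^*_{0,t}$ be the map with parameter $-\beta$ driven by $(B_{t-s}-B_t)_{s\le t}$, and put $\chi:=S_{-\beta}\circ S_\beta^{-1}$. For fixed $y,z$, the events $\{\Phi_{0,t}(y)\le z\}$ and $\{\chi(y)\le\Phi^*_{0,t}(\chi(z))\}$ coincide almost surely.
\end{enumerate}
\end{lem}

Let $\G$ be the $\sigma$-field generated by $B_1,B_2,\dots$. The bridges of $B$ over the unit intervals are independent of each other and of $\G$. A \emph{replica} of $B$ has the same values at the integers and fresh independent bridges. Let $\Phi^1,\Phi^2,\dots$ be the flows of a sequence of replicas, and define
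\[
\Lambda(N,t):=\sup_{y\in\R}\E\Big[\max_{i\le N}\Phi^i_{0,t}(y)-y\Big],\qquad\Lambda(0,t):=0 .
\]
For $N=2$ the following bound is a form of the logarithmic rate of \cite{NT}. What we need in addition is the slow growth in $N$.

\begin{thm}\label{thm:spread}
For all integers $N\ge1$ and $t\ge2$,
\begin{equation}\label{spread}
\Lambda(N,t)\le CN^{1/4}\frac{\sqrt t}{\log t}.
\end{equation}
The same bound holds for $\sup_y\E[y-\min_{i\le N}\Phi^i_{0,t}(y)]$.
\end{thm}

\begin{proof}
The second statement follows from the first by changing the signs of $y$, $B$ and $\beta$. At integer times each $Y^i_t:=\Phi^i_{0,t}(y)$ is a martingale in the joint filtration $(\mathcal F_t)$ of the replicas. Thus $\Lambda$ is nondecreasing in both arguments. We first show that there are constants $C_0,m_0$ such that
\begin{equation}\label{recursion}
\Lambda(N,m^2)\le C_0\sqrt m\,\Lambda(\lfloor N/Q\rfloor,m)+C_0Q\frac{m}{\log m}
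\qquad\text{for } m\ge m_0,\ N\le m^2,\ Q\ge2 .
\end{equation}

Cut $[0,m^2]$ into the blocks $[lm,(l+1)m]$, $0\le l<m$. Put $R:=m^{2/3}$, write $\E_l$ for conditional expectation given $\mathcal F_{lm}$, and set
\[
y^i_l:=Y^i_{lm},\qquad M_l:=\max_{i\le N}y^i_l,\qquad\lambda_l:=\E_l[M_{l+1}-M_l]\ge0,\qquad N_l:=\#\{i:M_l-y^i_l\le R\}.
\]
We must bound $\E\sum_l\lambda_l$. Let $i^*=i^*(l)$ be the first index with $y^{i^*}_l=M_l$, and let $O_l$ be the largest oscillation of a replica over block $l$. The maximum modulus of all the bridges, of which there are at most $m^4$, has $L^4$ norm $O(\sqrt{\log m})$. Therefore $\|O_l\|_4\le C\sqrt m$ and, by Lemma \ref{lem:flow}(i), $\E\max_i|y^i_m-y|\le Cm$.

Call block $l$ \emph{regular} if $O_l\le R/16$ and no replica oscillates by more than $\sqrt m/8$ over a unit interval of the block. A block is irregular with probability at most $Cm^3e^{-cm^{1/3}}$, so
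\begin{equation}\label{irregular}
\E_l[1+O_l^2;\ \text{block $l$ is irregular}]\le Cm^{-2}.
\end{equation}

\emph{Step 1: an occupation bound.} Fix $i$ and $v\in[0,1]$, and put $U^v_l:=(1-v)y^i_l+vM_l$. We claim that
\begin{equation}\label{occupation}
\sum_{l<m}\PP(|U^v_l-a|\le\rho)\le C\rho\qquad\text{for }a\in\R,\ \rho\ge\sqrt m .
\end{equation}
We have $U^v_{l+1}\ge U^v_l+Z$, where $Z:=(1-v)(y^i_{l+1}-y^i_l)+v(y^{i^*}_{l+1}-y^{i^*}_l)$ and $\E_lZ=0$. By Lemma \ref{lem:flow}(ii), $|Z|\ge(1-|\beta|)\sqrt m$ on the event $\{\sgn(\beta)(B_{(l+1)m}-B_{lm})\ge\sqrt m\}$, whose probability is a positive constant. Take $\psi$ with $\psi''=\one_{[a-2\rho,a+2\rho]}$ and $0\le\psi'\le4\rho$. Then
\[
\E_l\psi(U^v_{l+1})-\psi(U^v_l)\ge\tfrac12\E_l[(|Z|\wedge\rho)^2]\one_{\{|U^v_l-a|\le\rho\}}\ge cm\one_{\{|U^v_l-a|\le\rho\}}.
\]
Summing over $l$ and using $\E\psi(U^v_m)-\psi(y)\le C\rho m$ gives \eqref{occupation}.

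\emph{Step 2: blocks with many replicas near the maximum.} Fix $i$ and put $D_l:=M_l-y^i_l\ge0$, so that $\E_l[D_{l+1}-D_l]=\lambda_l$. Let
\[
f(x):=\int_0^x\log^+\frac{m}{u+R}\,\dd u,\qquad x\ge0 .
\]
Then $0\le f\le m$, $f'\ge0$, and $f'\ge\frac14\log m$ on $[0,R]$ for large $m$. Since $f''(x)\ge-1/(x+R)$ and $a\log(a/b)-a+b\le(a-b)^2/b$ for $a,b>0$, we have
\[
f(x')\ge f(x)+f'(x)(x'-x)-\frac{(x'-x)^2}{x+R},\qquad x,x'\ge0 .
\]
Consequently
\begin{equation}\label{flux}
\frac{\log m}{4}\,\E\sum_l\lambda_l\one_{\{D_l\le R\}}\le m+\E\sum_l\frac{(D_{l+1}-D_l)^2}{D_l+R}.
\end{equation}

We always have $|D_{l+1}-D_l|\le8O_l$. On a regular block no solution moves by more than $R/4$, so $M_{l+1}$ is attained by a solution that starts within $R/2$ of $M_l$. If moreover $[y^i_l,M_l]$ misses $[-R,R]$, then by Lemma \ref{lem:flow}(i) all these solutions and the $i$-th one are translated by the same amount, and $D_{l+1}=D_l$. If instead $[y^i_l,M_l]$ meets $[-R,R]$, then the set of $v\in[0,1]$ with $|U^v_l|\le2R$ has measure at least $R/(D_l+R)$. By \eqref{irregular} and \eqref{occupation}, the last term in \eqref{flux} is therefore at most
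\[
C+\frac{Cm}{R}\int_0^1\sum_l\PP(|U^v_l|\le2R)\,\dd v\le Cm .
\]
Averaging \eqref{flux} over $i$ gives $\E\sum_l\lambda_lN_l/N\le Cm/\log m$, whence
\begin{equation}\label{many}
\E\sum_l\lambda_l\one_{\{N_l>N/Q\}}\le CQ\frac{m}{\log m}.
\end{equation}

\emph{Step 3: the other blocks.} Let $\mathcal I$ be the set of the $N_l$ indices with $M_l-y^i_l\le R$. Let $\tau$ be the first integer time in block $l$ at which $|Y^{i^*}|\le\sqrt m$, with $\tau=(l+1)m$ if there is none. On a regular block, monotonicity and Lemma \ref{lem:flow}(i) give
\[
M_{l+1}\le\max_{i\in\mathcal I}\Phi^i_{lm,(l+1)m}(M_l)=\max_{i\in\mathcal I}\Phi^i_{\tau,(l+1)m}(Y^{i^*}_\tau)=:M',
\]
because the solutions started from $M_l$ agree at all integer times up to $\tau$. On any block, $|M_{l+1}-M'|\le12O_l$. Conditioning at $\tau$ and using optional stopping and \eqref{irregular}, we get
\[
\lambda_l\le\Lambda(N_l,m)\,\PP(\tau<(l+1)m\mid\mathcal F_{lm})+Cm^{-2}\le C\Lambda(N_l,m)e^{-cM_l^2/m}+Cm^{-2}.
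\]
By \eqref{occupation} with $v=1$ and $\rho=\sqrt m$, we have $\E\sum_le^{-cM_l^2/m}\le C\sqrt m$. Together with \eqref{many}, this proves \eqref{recursion}.

\emph{Step 4: induction on $N$.} Fix $Q\ge2\vee(8C_0)^4$. We prove \eqref{spread} with a constant $\Gamma\ge8C_0Q$. Lemma \ref{lem:flow}(i) gives $\Lambda(N,t)\le C\sqrt{t\log(2N)}$. For large $\Gamma$ this settles all cases with $N>t$ or $t\le m_0^2$. In the remaining cases take $m=\lceil\sqrt t\rceil$, so that $m/\log m\le4\sqrt t/\log t$. By \eqref{recursion} and the induction hypothesis,
\[
\Lambda(N,t)\le4C_0\big(\Gamma(N/Q)^{1/4}+Q\big)\frac{\sqrt t}{\log t}\le\Gamma N^{1/4}\frac{\sqrt t}{\log t}.\qedhere
\]
\end{proof}

\section{Conditions for efficient sampling strategies}\label{sec:prune}

In this section we consider an arbitrary functional of $(B_t)_{t\le1}$. Suppose that on each dyadic grid only a few cells matter once the \emph{whole} grid is known. We show that the functional can then be computed from few evaluations.

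Let $\mathcal D_j$ be the set of dyadic intervals of length $2^{-j}$ in $[0,1]$, called the cells of level $j$, and let $w_I$ be the bridge of $B$ over the cell $I$. Let $\xi$ be a random vector independent of $B$, which the method does not observe. Write $\zeta_j:=(\xi,(B_{i2^{-j}})_{i\le2^j})$, and let $\|\cdot\|$ be the $L^2$ norm.

\begin{defn}
A \emph{$(j,K)$-junta} is a $[0,1]$-valued random variable $G=g(\zeta_j,(w_I)_{I\in\mathcal D_j})$ such that, for each $\zeta$, the function $g_\zeta:=g(\zeta,\cdot)$ depends only on the coordinates in a set $\mathcal S(\zeta)\subset\mathcal D_j$ with at most $K$ elements. Both $g$ and $\mathcal S$ are required to be measurable.
\end{defn}

\begin{lem}[Pruning Lemma]\label{lem:prune}
Let $F$ be a $[0,1]$-valued measurable function of $(\xi,B)$, and let $K\ge1$ and $\eta\in(0,1]$. Let $G_j$ be a $(j,K)$-junta for $1\le j<k$, and let $G_k$ be a $(k,0)$-junta. Then there is a method with at most $1+kK/\eta$ evaluations whose output $\widehat F$ satisfies
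\[
\big\|\E[F\mid B]-\widehat F\big\|^2\le2\sum_{j=1}^k\|F-G_j\|^2+2kK\eta .
\]
\end{lem}

\begin{proof}
Let $\mathcal S_j$ be the set map belonging to $G_j$. The method first evaluates $B_1$ and sets $\mathcal A_0:=\{[0,1]\}$. For $j=1,\dots,k$ it then does the following.
\begin{enumerate}[label=(\roman*)]
\item It evaluates $B$ at the midpoints of the cells in $\mathcal A_{j-1}$. Let $\mathcal C_j\subset\mathcal D_j$ be the set of halves of these cells, and let $\mathcal H_j$ be the $\sigma$-field of all observations so far.
\item With $p_I:=\PP(I\in\mathcal S_j(\zeta_j)\mid\mathcal H_j)$, it sets $\mathcal A_j:=\{I\in\mathcal C_j:p_I\ge\eta\}$.
\end{enumerate}
The output is $\widehat F:=\E[F\mid\mathcal H_k]$. Since $\sum_Ip_I\le K$, we have $\#\mathcal A_j\le K/\eta$, which gives the stated number of evaluations. Also $\mathcal A_k=\emptyset$.

Let $P_j$ be conditional expectation given $\mathcal H_j$ and the bridges over the cells of $\mathcal A_j$, where $\mathcal H_0$ is generated by $B_1$. Then $P_0F=\E[F\mid B]$ and $P_kF=\widehat F$. A bridge over a cell carries the same information as its midpoint value together with the bridges over the two halves. Thus $P_{j-1}$ is also conditional expectation given $\mathcal H_j$ and the bridges over $\mathcal C_j$. The projections $P_j$ therefore decrease, and
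\begin{equation}\label{pythagoras}
\|P_0F-P_kF\|^2=\sum_{j=1}^k\|(P_{j-1}-P_j)F\|^2\le2\sum_{j=1}^k\|F-G_j\|^2+2\sum_{j=1}^k\|(P_{j-1}-P_j)G_j\|^2 .
\end{equation}

Fix $j$ and condition on $\mathcal H_j$. The observations are functions of $\zeta_j$. So the bridges of level $j$ keep their product law and stay independent of $\zeta_j$, whose conditional law we call $\nu$. On the $L^2$ space of these bridges let $E_{\mathcal U}$ be conditional expectation given $(w_I)_{I\in\mathcal U}$, and note that $E_{\mathcal U}E_{\mathcal V}=E_{\mathcal U\cap\mathcal V}$. Then
\[
\E\big[|(P_{j-1}-P_j)G_j|^2\mid\mathcal H_j\big]=\iint\big\langle(E_{\mathcal C_j}-E_{\mathcal A_j})g_\zeta,\,g_{\zeta'}\big\rangle\,\nu(\dd\zeta)\,\nu(\dd\zeta').
\]
Put $\mathcal U:=\mathcal S_j(\zeta)\cap\mathcal S_j(\zeta')$. Since $g_\zeta=E_{\mathcal S_j(\zeta)}g_\zeta$, and likewise for $\zeta'$, the integrand equals $\langle(E_{\mathcal C_j\cap\mathcal U}-E_{\mathcal A_j\cap\mathcal U})g_\zeta,g_{\zeta'}\rangle$. It is at most $1$, and it vanishes unless $\mathcal U$ meets $\mathcal C_j\setminus\mathcal A_j$. The double integral is thus at most
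\[
\sum_{I\in\mathcal C_j\setminus\mathcal A_j}p_I^2\le\eta K .
\]
Inserting this in \eqref{pythagoras} finishes the proof.
\end{proof}

\section{Verification for skew Brownian motion}\label{sec:verify}

In this section we construct the juntas required by Lemma \ref{lem:prune}. We return to the unit grid of Section \ref{sec:flow}.

\subsection{A value function for intervals}

Intervals are of the form $J=(a,b]$, possibly empty, and $|J|$ denotes their length. Put
\[
\Phi_{s,t}[J]:=(\Phi_{s,t}(a),\Phi_{s,t}(b)],\qquad\pi^J_{s,t}(z):=\PP(z\in\Phi_{s,t}[J]\mid\G).
\]
The conditional probability is defined for all $z$ and $J$ by integrating out the bridges. The martingale property gives $\E\int\pi^J_{s,t}(z)\,\dd z=|J|$. Our value function is
\[
\Psi_t(J,\theta):=\E\int_\R\big(\pi^J_{0,t}(z)\wedge\theta\big)\,\dd z,\qquad\theta>0 .
\]
If it is much smaller than $|J|$, then most of the mass of $\pi^J_{0,t}$ lies where $\pi^J_{0,t}>\theta$.

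The function $\Psi$ obeys a dynamic programming inequality. With $\Phi_{u,t}^{-1}(z):=\inf\{y:\Phi_{u,t}(y)\ge z\}$, right continuity shows that $z\in\Phi_{u,t}[J]$ if and only if $\Phi_{u,t}^{-1}(z)\in J$. Since $\Phi_{0,u}$ and $\Phi_{u,t}$ are independent given $\G$,
\[
\pi^J_{0,t}(z)=\E\big[\pi^J_{0,u}(\Phi^{-1}_{u,t}(z))\mid\G\big].
\]
Suppose that $\pi^J_{0,u}\le\sum_i\alpha_i\one_{J_i}$, where the $\alpha_i$ are positive constants and the random intervals $J_i$ are independent of the increments of $B$ after $u$. Then $\pi^J_{0,t}\le\sum_i\alpha_i\pi^{J_i}_{u,t}$, and subadditivity of $x\mapsto x\wedge\theta$ gives
\begin{equation}\label{dpp}
\Psi_t(J,\theta)\le\sum_i\alpha_i\,\E\Psi_{t-u}(J_i,\theta/\alpha_i).
\end{equation}

Theorem \ref{thm:spread} supplies an economical cover of this kind. The proof is deferred to Appendix \ref{app:cover}.

\begin{lem}\label{lem:cover}
There are constants $C_1\ge1$ and $c_1>0$ with the following property. Let $r=|J|\ge2$ and let $0\le u\le\lceil r^2\rceil$ be an integer. Then there are random intervals $J'$ and $J^\pm_i$, $i\ge0$, determined by one replica on $[0,u]$, such that
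\[
\pi^J_{0,u}\le\one_{J'}+\sum_{i\ge0}2^{-i}\big(\one_{J^-_i}+\one_{J^+_i}\big),\qquad\E|J'|=r,\qquad\E|J^\pm_i|\le C_12^{i/4}\frac{r}{\log r}.
\]
If $u=\lceil r^2\rceil$ and $\dist(J,0)\le r$, then every concave $f$ on $[0,\infty)$ with $f''\le-\kappa\le0$ on $(0,2r)$ satisfies
\begin{equation}\label{concave}
\E f(|J'|)\le f(r)-c_1\kappa r^2 .
\end{equation}
\end{lem}

Fix $A:=\lceil112C_1/c_1\rceil$, which depends only on $\beta$. For an integer $k$ define the increasing concave function
\[
V(r):=k^{A+1}\int_0^r\big(\log(e+(x\wedge2^{k+1}))\big)^{-A}\,\dd x,\qquad r\ge0 .
\]
For large $k$ we have $kr\le V(r)\le k^{A+1}r$.

\begin{lem}[Verification Lemma]\label{lem:verify}
There is $k_0=k_0(\beta)$ such that, for $k\ge k_0$, all integers $0\le t\le2^k$, all intervals $J$ and all $\theta>0$,
\begin{equation}\label{super}
\Psi_t(J,\theta)\le\sqrt\theta\,V(|J|)+\sqrt{k|J|}.
\end{equation}
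\end{lem}

\begin{proof}
Put $r=|J|$. If $r\le k$, then $\Psi_t(J,\theta)\le r\le\sqrt{kr}$. So let $r>k$; by the choice of $k_0$, we may take $r$ as large as we please. Put $u=\lceil r^2\rceil$ and assume \eqref{super} for all horizons smaller than $t$. In the first two cases below we prove the stronger bound
\begin{equation}\label{stronger}
\Psi_t(J,\theta)\le\sqrt\theta\,V(r)+\sqrt{kr}-1 .
\end{equation}

\emph{Case 1: $t\le u$.} Apply Lemma \ref{lem:cover} at time $t$. Since $x\wedge\theta\le\sqrt{x\theta}$,
\[
\Psi_t(J,\theta)\le\sqrt\theta\Big(r+2C_1\sum_{i\ge0}2^{-i/4}\frac{r}{\log r}\Big)\le2r\sqrt\theta\le\sqrt\theta\,V(r).
\]
This gives \eqref{stronger}, and it also starts the induction.

\emph{Case 2: $t>u$ and $\dist(J,0)\le r$.} By \eqref{dpp}, Lemma \ref{lem:cover} and the induction hypothesis, $\Psi_t(J,\theta)\le\sqrt\theta\,\Sigma_1+\sqrt k\,\Sigma_2$, where
\[
\Sigma_1:=\E V(|J'|)+\sum_{i,\pm}2^{-i/2}\,\E V(|J^\pm_i|),\qquad
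\Sigma_2:=\E\sqrt{|J'|}+\sum_{i,\pm}2^{-i}\,\E\sqrt{|J^\pm_i|}.
\]
Here $r\le2^{k/2}$, so the truncation in $V$ plays no role on $[0,2r]$. As $\int_0^r(\log(e+x))^{-A}\dd x\sim r(\log r)^{-A}$, for large $r$ we have
\[
V''\le-\frac{A\,V(r)}{4r^2\log r}\ \text{ on }(0,2r),\qquad V\Big(\frac r{\log r}\Big)\le\frac{2V(r)}{\log r}.
\]
Now use \eqref{concave} for $J'$. For the other intervals use Jensen's inequality and the bound $V(\alpha x)\le\alpha V(x)$, valid for $\alpha\ge1$. Since $\sum_{i\ge0}2^{-i/4}<7$, we obtain
\[
\Sigma_1\le V(r)\Big(1-\frac{c_1A}{4\log r}+\frac{28C_1}{\log r}\Big)\le V(r).
\]
In the same way,
\[
\Sigma_2\le\sqrt r\Big(1-\frac{c_1}{12}+\frac{C}{\sqrt{\log r}}\Big)\le\sqrt r-1 .
\]
Thus \eqref{stronger} holds.

\emph{Case 3: $t>u$ and $\dist(J,0)>r$.} Let $\sigma_J$ be the constant value of $\sigma_\beta$ on $J$, and set
\[
\tau:=t\wedge\min\{i\in\mathbb N:\dist(J+\sigma_JB_i,0)\le r\},\qquad\widetilde J:=J+\sigma_JB_\tau .
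\]
Then $\tau$ is a stopping time for the grid values. Let $\mathcal B$ be the event that $\omega_{i,i+1}\ge r/4$ for some $i<t$. Outside $\mathcal B$ we have $\Phi_{0,\tau}[J]=\widetilde J$, by Lemma \ref{lem:flow}(i). Hence
\[
\Psi_t(J,\theta)\le\E\Psi_{t-\tau}(\widetilde J,\theta)+\E\big[|\Phi_{0,t}[J]|;\,\mathcal B\big].
\]
The interval $\widetilde J$ has length $r$, and with horizon $t-\tau$ it falls under Case 1 or Case 2. So the first term is bounded by the right side of \eqref{stronger}. Moreover $\E|\Phi_{0,t}[J]|^2\le r^2+4t\le5\cdot2^k$ and $\PP(\mathcal B)\le4\cdot2^ke^{-k^2/128}$. By the Cauchy--Schwarz inequality the second term is at most $1$ for large $k$. This proves \eqref{super}.
\end{proof}

\subsection{Approximation by juntas}

Write $Y_1(y)$ for the solution of \eqref{obm} at time $1$ started from $y$. Let $\xi=(y,z)$ be independent of $B$ and uniform on a rectangle of area $2$, and put
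\begin{equation}\label{defF}
F:=\one_{\{z\le Y_1(y)\}}.
\end{equation}

\begin{thm}\label{thm:junta}
For all large $k$ and all $1\le j\le k$ there is a $(j,2k^{4A+36})$-junta $G_j$ with $\|F-G_j\|^2\le Ck^{-2}$. Here, and from now on, $A$ is the larger of the constants belonging to $\beta$ and $-\beta$. The constants do not depend on the rectangle.
\end{thm}

\begin{proof}
Let $m$ be the power of $2$ in $[k^{16},2k^{16})$, and put $T:=2^j$ and $\theta:=k^{-2A-10}$. If $T\le m$, take $G_j=F$. Otherwise rescale time by $T$ and space by $\sqrt T$. The cells become unit intervals, $F=\one_{\{z\le\Phi_{0,T}(y)\}}$, and $\xi$ has density at most $1/T$. Divide $[0,T]$ into $T/m$ blocks $I=[u,u+m]$. Let $F^I$ be the value of $F$ after the bridges in $I$ have been resampled, and define the influence of $I$ by
\[
\Inf_I:=\PP(F\ne F^I\mid\xi,\G).
\]

Put $\ell:=k\sqrt m$ and $J:=(-9\ell,9\ell]$. Suppose that $F\ne F^I$ and that both driving paths oscillate by at most $\ell$ over $I$. The two solutions must differ at time $u+m$. By Lemma \ref{lem:flow}(i) we then have $|\Phi_{0,u}(y)|\le4\ell$, and at time $u+m$ both solutions lie in $J$. The point $\Phi^{-1}_{u+m,T}(z)$ lies between them, hence in $J$. Therefore
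\[
\Inf_I\le p(y)q(z)+2\PP(\omega_{u,u+m}>\ell\mid\G),
\]
where $p(y):=\PP(\Phi_{0,u}(y)\in J\mid\G)$ and $q(z):=\pi^J_{u+m,T}(z)$. The random functions $p$ and $q$ are independent, because they depend on disjoint sets of grid increments.

We have $\E\int q=18\ell$, and Lemma \ref{lem:verify} gives
\[
\E\int(q\wedge\theta)\le C\ell\big(k^{A+1}\sqrt\theta+m^{-1/4}\big)\le C\ell k^{-4}.
\]
By Lemma \ref{lem:flow}(iii), $p(y)=\PP(\chi(y)\in\Phi^*_{0,u}[\chi(J)]\mid\G)$, and $\chi$ is bi-Lipschitz. So the same two bounds hold for $p$, up to constants. Now
\[
(pq)\wedge\theta^2\le q\,(p\wedge\theta)+p\,(q\wedge\theta).
\]
It follows that $\Sigma:=\sum_I(\Inf_I\wedge\,\theta^2)$ satisfies
\begin{equation}\label{total}
\E\Sigma\le\frac Tm\cdot\frac{C\ell^2k^{-4}}{T}+8Te^{-k^2/8}\le Ck^{-2}.
\end{equation}

On $\{\Sigma\le1\}$ at most $\theta^{-2}$ blocks have influence above $\theta^2$. Let $\mathcal S$ be the set of their cells, so that $\#\mathcal S\le m\theta^{-2}\le2k^{4A+36}$. Let $G_j$ be the conditional expectation of $F$ given $\xi$, $\G$ and the bridges over $\mathcal S$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of a function of independent variables by half the sum of the mean square changes caused by resampling one variable at a time. Applied to the remaining blocks, it gives $\E[(F-G_j)^2\mid\xi,\G]\le\Sigma$. On $\{\Sigma>1\}$ take $\mathcal S=\emptyset$ and $G_j=0$, for which the same inequality is trivial. The theorem follows from \eqref{total}.
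\end{proof}

\section{Polynomial upper bounds}\label{sec:upper}

\subsection{The case of skew Brownian motion}

\begin{thm}[Polynomial rate for skew Brownian motion]\label{thm:sbm}
Let $0<|\beta|<1$ and $\gamma_0(\beta):=1/(32A+300)$. For every $y_0\in\R$ and $n\ge1$ there is a method with $n$ evaluations such that
\[
\E|Y_1(y_0)-\widehat Y|\le Cn^{-\gamma_0(\beta)},
\]
where $C$ depends only on $\beta$. The same holds for the solution of \eqref{sbm}.
\end{thm}

\begin{proof}
Let $k$ be large and $R:=k^{1/4}$. Take $F$ as in \eqref{defF}, with $\xi$ uniform on $[y_0,y_0+1/R]\times[y_0-R,y_0+R]$. For $j<k$ use the juntas of Theorem \ref{thm:junta}, with $K:=2k^{4A+36}$. Let $G_k:=\E[F\mid\zeta_k]$. If primes indicate that all bridges of level $k$ have been resampled, then scaling and Theorem \ref{thm:spread} give
\[
\|F-G_k\|^2=\tfrac12\PP(F\ne F')\le\sup_y\E|Y_1(y)-Y_1'(y)|=2\cdot2^{-k/2}\Lambda(2,2^k)\le C/k .
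\]
Apply Lemma \ref{lem:prune} with $\eta=k^{-2}/K$. It yields a method with at most $5k^{8A+75}$ evaluations such that $\|\E[F\mid B]-\widehat F\|^2\le C/k$.

Let $\Pi$ be the projection of $\R$ onto $[y_0-R,y_0+R]$. Then
\[
y_0-R+2R\,\E[F\mid B]=R\int_{y_0}^{y_0+1/R}\Pi(Y_1(y))\,\dd y .
\]
By Lemma \ref{lem:stab} and the bound $\E(Y_1(y_0)-y_0)^2\le4$, the right side is within $C/R$ of $Y_1(y_0)$ in $L^1$. So $\widehat Y:=y_0-R+2R\widehat F$ has mean error at most $C/R+CRk^{-1/2}\le Ck^{-1/4}$. Choose the largest $k$ with $5k^{8A+75}\le n$; small $n$ are absorbed in $C$. For \eqref{sbm}, apply $S_\beta^{-1}$ to the output.
\end{proof}

\subsection{The case of general coefficients}

For equation \eqref{sde} define the effective skewness at $a_i$ by
\begin{equation}\label{effective}
\bar\beta_i:=\frac{(1+\beta_i)\sigma(a_i-)-(1-\beta_i)\sigma(a_i+)}{(1+\beta_i)\sigma(a_i-)+(1-\beta_i)\sigma(a_i+)}\in(-1,1).
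\end{equation}
Let $\gamma_1$ be the minimum of $1/2$ and of the numbers $\gamma_0(\bar\beta_i)$ with $\bar\beta_i\ne0$. The next two lemmas are proved in Appendices \ref{app:transform} and \ref{app:step}.

\begin{lem}\label{lem:transform}
Under (A) there is an increasing bi-Lipschitz map $H:\R\to\R$ such that $Z=H(X)$ solves
\begin{equation}\label{reduced}
\dd Z_t=b(Z_t)\,\dd t+\tilde\sigma(Z_t)\,\dd B_t .
\end{equation}
Here $b$ is bounded and Lipschitz, and $\tilde\sigma$ is as in (A), with set of jumps $\mathcal P:=\{H(a_i):\bar\beta_i\ne0\}$. At $H(a_i)$ the ratio of the right limit of $\tilde\sigma$ to its left limit is $(1-\bar\beta_i)/(1+\bar\beta_i)$.
\end{lem}

Write $Z_t(z)$ for the solution of \eqref{reduced} started from $z$. Lemma \ref{lem:stab} and Gronwall's inequality give
\begin{equation}\label{stable}
\E|Z_t(z)-Z_t(z')|\le e^{Ct}|z-z'| .
\end{equation}

\begin{lem}\label{lem:step}
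For all small $h>0$ and all $z\in\R$ there is a method with $\lceil h^{-2/\gamma_1}\rceil$ evaluations in $[0,h]$, depending measurably on $z$, whose output $\widehat Z(z)$ satisfies
\[
\E|Z_h(z)-\widehat Z(z)|\le Ch^2+Ch\one_{\{\dist(z,\mathcal P)\le h^{1/4}\}}.
\]
\end{lem}

We can now prove the main result.

\begin{thm}[Polynomial rate for skew diffusions]\label{thm:main}
Assume (A), and let $\gamma:=\gamma_1/(32\gamma_1+64)$. For every $n\ge1$ there is a method with $n$ evaluations whose output is a step function $\widehat X$ with
\[
\E\sup_{0\le t\le1}|X_t-\widehat X_t|\le Cn^{-\gamma}.
\]
The exponent $\gamma>0$ depends only on $\bar\beta_1,\dots,\bar\beta_d$.
\end{thm}

\begin{proof}
It suffices to approximate $Z=H(X)$. Let $q$ be a large integer, and put $m:=q^8$, $h:=1/m$ and $\delta:=h^{1/4}$. Set $\widehat Z_0:=Z_0$. Obtain $\widehat Z_{l+1}$ by applying Lemma \ref{lem:step}, with starting point $\widehat Z_l$, to the path $(B_{lh+t}-B_{lh})_{t\le h}$, which is independent of $\widehat Z_l$. This uses at most $3q^{8+16/\gamma_1}$ evaluations in total. By \eqref{stable}, the errors $e_l:=\E|Z_{lh}-\widehat Z_l|$ satisfy
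\begin{equation}\label{fan}
e_{l+1}\le e^{Ch}e_l+Ch^2+Ch\,\PP(\dist(\widehat Z_l,\mathcal P)\le\delta).
\end{equation}
In particular $e_m\le C$, and so $\E|\widehat Z_m-\widehat Z_0|\le C$.

For $a\in\mathcal P$ take $\psi$ with $\psi''=\one_{[a-2\delta,a+2\delta]}$ and $|\psi'|\le2\delta$. A solution started within $\delta$ of $a$ stays within $2\delta$ of $a$ up to time $h$ with probability at least $1/2$. It\^o's formula and Lemma \ref{lem:step} therefore give
\[
\E\psi(\widehat Z_{l+1})-\E\psi(\widehat Z_l)\ge ch\,\PP(|\widehat Z_l-a|\le\delta)-C\delta h .
\]
Summing over $l$ yields $h\sum_{l<m}\PP(|\widehat Z_l-a|\le\delta)\le C\delta$. Then \eqref{fan} gives $\max_le_l\le C\delta=Cq^{-2}$.

Finally approximate $Z_t$ by $\widehat Z_{q^7\lfloor qt\rfloor}$. The mean of the largest error at the times $i/q$ is at most $q\cdot Cq^{-2}$. By the Burkholder--Davis--Gundy inequality for fourth moments, the largest oscillation of $Z$ over the intervals $[i/q,(i+1)/q]$ has mean at most $(q\cdot Cq^{-2})^{1/4}$. The total error is thus at most $Cq^{-1/4}$. It remains to choose the largest $q$ with $3q^{8+16/\gamma_1}\le n$.
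\end{proof}

\begin{rem}[What is counted]
As in the lower bounds of \cite{JMY,Y17,HHM}, the cost of a method is its number of evaluations of $B$. Our evaluation times are defined through conditional probabilities under Wiener measure, and we claim no polynomial bound on the arithmetic needed to compute them. The exponent $\gamma$ is small and has not been optimized.
\end{rem}

\section{A polynomial lower bound}\label{sec:lower}

In this section we show that the polynomial rate in Theorem \ref{thm:sbm} cannot be replaced by a faster type of decay. The argument rests on the fact that the law of $X_1$ depends on $\beta$, while the law of the observations does not.

Let $Q^\beta_{x,w,h}$ be the law of $X_h$ when \eqref{sbm} is driven by a Brownian bridge from $0$ to $w$ over $[0,h]$. The solution is defined on $[0,h)$ by local equivalence with Wiener measure, and at $h$ by continuity. The following lemma is proved in Appendix \ref{app:kernel}.

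\begin{lem}\label{lem:kernel}
Let $0<\beta<1$. There are $C,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and all $x,w,h$, the law $Q^{\beta+\varepsilon}_{x,w,h}$ has a density $\mathcal L$ with respect to $Q^\beta_{x,w,h}$, and $\int\mathcal L^2\,\dd Q^\beta_{x,w,h}\le1+C\varepsilon^2$.
\end{lem}

\begin{thm}[Lower bound for all methods]\label{thm:lower}
Let $X$ solve \eqref{sbm} with $0<|\beta|<1$. There is $c=c(\beta,x)>0$ such that every method with $n\ge1$ evaluations satisfies $\E|X_1-\widehat X|\ge c/n$.
\end{thm}

\begin{proof}
By symmetry let $\beta>0$. Add an evaluation at time $1$, and let $W$ be the vector of all observations. Let $0=s_0<\dots<s_N=1$, with $N\le n+1$, be the evaluation times together with $0$. Induction on the number of evaluations shows that, given $W$, the pieces of $B$ between these times are independent Brownian bridges.

The solution is a nonanticipating functional of $B$. With the local time computed as an occupation density, \eqref{sbm} is an almost sure identity between paths, so it remains true under the conditional law for almost every $W$. By pathwise uniqueness, given $W$ the sequence $(X_{s_i})$ is a Markov chain with transition laws
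\[
Q^\beta_{X_{s_i},\,B_{s_{i+1}}-B_{s_i},\,s_{i+1}-s_i}.
\]
The same holds for the solution $X^\varepsilon$ with parameter $\beta+\varepsilon$. By Lemma \ref{lem:kernel}, the law of $(W,(X^\varepsilon_{s_i}))$ has a density $\mathcal L$ with respect to that of $(W,(X_{s_i}))$, and
\[
\E[\mathcal L\mid W]=1,\qquad\E\mathcal L^2\le(1+C\varepsilon^2)^{n+1}.
\]
By \eqref{density}, $\E\tanh X^\varepsilon_1-\E\tanh X_1=\kappa\varepsilon$, where $\kappa:=\int|\tanh z|\,\varphi_1(|x|+|z|)\,\dd z>0$. Since $\widehat X$ is a function of $W$,
\[
\kappa\varepsilon=\E\big[(\tanh X_1-\tanh\widehat X)(\mathcal L-1)\big]\le\big(2\E|X_1-\widehat X|\big)^{1/2}\big((1+C\varepsilon^2)^{n+1}-1\big)^{1/2}.
\]
Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives $\kappa^2\le2C(n+1)\E|X_1-\widehat X|$.
\end{proof}

\section{Examples}\label{sec:examples}

Table \ref{tab} applies Theorems \ref{thm:main} and \ref{thm:lower} to three models with a single interface. Oscillating Brownian motion has no drift and has diffusion coefficient $\sigma_\pm>0$ on the two sides of the interface, with $\sigma_+\ne\sigma_-$. It is a bi-Lipschitz image of a skew Brownian motion driven by the same $B$, so Theorem \ref{thm:lower} applies to it. Refracted skew Brownian motion \cite{GLZ} has $\sigma\equiv1$, skewness $\beta$ and drift $\mu_\pm$ on the two sides. The earlier bounds come from applying \cite{NT} after the local time has been removed.

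\begin{table}[ht]
\centering
\small
\caption{Smallest mean error at time $1$ with $n$ evaluations, up to constants, for $0<|\beta|<1$.}\label{tab}
\medskip
\begin{tabular}{lcccc}
\toprule
Model & $\bar\beta$ & Bound from \cite{NT} & Upper bound & Lower bound\\
\midrule
Skew & $\beta$ & $1/\log n$ & $n^{-\gamma}$ & $n^{-1}$\\[2pt]
Oscillating & $\frac{\sigma_--\sigma_+}{\sigma_-+\sigma_+}$ & $1/\log n$ & $n^{-\gamma}$ & $n^{-1}$\\[2pt]
Refracted skew & $\beta$ & $e^{C\sqrt{\log\log n}}/\log n$ & $n^{-\gamma}$ & not treated\\
\bottomrule
\end{tabular}
\end{table}

In the last row the exponent does not depend on $\mu_\pm$. More generally, by \eqref{effective}, a jump of $\sigma$ and a skew term at the same point affect our exponent only through their combination $\bar\beta_i$. For the first two models the number of evaluations needed for accuracy $\varepsilon$ lies between $c\varepsilon^{-1}$ and $C\varepsilon^{-1/\gamma}$. We have not determined the exact power.

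\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:stab}}\label{app:stab}

\begin{proof}
This is the argument of \cite{LeGall}. Put $D:=Z-Y$. For $v\in[0,1]$ the process $Y+vD$ has a bounded drift and a diffusion coefficient between two positive constants. Tanaka's formula and the occupation formula give
\[
\E\int_0^t\one_{\{|Y_s+vD_s-a_i|\le\varepsilon\}}\,\dd s\le C_t\,\varepsilon ,
\]
with $C_t$ independent of $v$ and $\varepsilon$. In particular $Y$ and $Z$ spend no time at $a_i$. Let $N^i_s$ be the indicator that $a_i$ lies strictly between $Y_s$ and $Z_s$. Integrate the last display over $v$, divide by $2\varepsilon$ and apply Fatou's lemma. This gives $\E\int_0^tN^i_s|D_s|^{-1}\dd s<\infty$. Since $(\sigma(Z_s)-\sigma(Y_s))^2\le C|D_s|+C\sum_iN^i_s$ for almost every $s$, we obtain
\[
\int_0^t\one_{\{D_s\ne0\}}|D_s|^{-1}\,\dd\langle D\rangle_s<\infty\qquad\text{almost surely}.
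\]
A continuous semimartingale with this property has no local time at $0$ \cite[Lemma IX.3.3]{RY}. The claim now follows from Tanaka's formula.
\end{proof}

\subsection{Proof of Lemma \ref{lem:flow}}\label{app:flow}

\begin{proof}
For two solutions of \eqref{obm} started from $y<y'$, Lemma \ref{lem:stab} gives $\E|Y'_t-Y_t|\le y'-y=\E[Y'_t-Y_t]$. So the solutions are ordered. Define $\Phi_{i,i+1}(y)$ as the infimum of the values at time $i+1$ of the solutions started at time $i$ from rational $y'>y$. By the same estimate this is almost surely the solution started from $y$, also when $y$ is determined by the path before time $i$. Define $\Phi_{s,t}$ by composition, which preserves monotonicity and right continuity.

It suffices to check (i) and (ii) for rational $y$. Let $X=S_\beta^{-1}(Y)$. If $X$ has no zero in $[s,t]$, then $X_t-X_s=B_t-B_s$. Otherwise, looking at the first and the last zero shows that $|X_s|\vee|X_t|\le\omega_{s,t}$. The slopes of $S_\beta$ lie in $[1-|\beta|,2]$, so (i) follows. Property (ii) follows from \eqref{sbm}, since local time is nondecreasing.

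For (iii) let $t\ge1$, and take a smooth compactly supported $b$ with $\tanh\int b=\beta$. By Le Gall's limit theorem \cite[Section 3]{LeGall}, the solution of
\[
X^n_t(x)=x+B_t+\int_0^tnb(nX^n_s(x))\,\dd s
\]
converges in $L^1$ to the solution of \eqref{sbm} with the same $x$ and $B$. Path by path, $x\mapsto X^n_t(x)$ is an increasing homeomorphism. Its inverse $X^{n,*}_t$ solves the same equation with $-b$ in place of $b$, driven by $(B_{t-s}-B_t)_{s\le t}$. Thus $X^n_t(x)\le x'$ if and only if $x\le X^{n,*}_t(x')$. Both limits have atomless laws by \eqref{density}, so the equivalence passes to the limit almost surely. Applying $S_{\pm\beta}$ gives (iii).
\end{proof}

\subsection{Proof of Lemma \ref{lem:cover}}\label{app:cover}

\begin{proof}
Let $J=(a,b]$ and write $\Phi_{0,u}[J]=(P,Q]$. Let $J'=(P',Q']$ be the corresponding interval for one replica, so that $\E|J'|=r$. Define the conditional quantiles
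\[
P_i:=\min\{z:\PP(P\le z\mid\G)\ge2^{-i-1}\},\qquad Q_i:=\max\{z:\PP(Q\ge z\mid\G)\ge2^{-i-1}\},
\]
and set $J^-_i:=(P_i,P']$ and $J^+_i:=(Q',Q_i]$. Suppose that $2^{-i-1}<\pi^J_{0,u}(z)\le2^{-i}$. Then $\PP(P<z\mid\G)$ and $\PP(Q\ge z\mid\G)$ both exceed $2^{-i-1}$, so $P_i<z\le Q_i$. Thus $z\in J^-_i\cup J'\cup J^+_i$, which proves the covering inequality.

Take $N=2^{i+1}$ further replicas, with right endpoints $Q^1,\dots,Q^N$. Given $\G$ and $Q'$, their maximum is at least $Q_i$ with probability at least $1-(1-1/N)^N\ge1/2$. By Theorem \ref{thm:spread},
\[
\E|J^+_i|\le2\E\big[\max(Q',Q^1,\dots,Q^N)-Q'\big]\le2\Lambda(N+1,\lceil r^2\rceil)\le C_12^{i/4}\frac r{\log r}.
\]
The bound for $J^-_i$ is symmetric.

Now let $u=\lceil r^2\rceil$ and $\dist(J,0)\le r$, so that $J\subset[-2r,2r]$. The It\^o isometry and the ordering of solutions give
\[
\E(|J'|-r)^2=4\beta^2\int_0^u\big[\PP(Y_s(a)<0)-\PP(Y_s(b)<0)\big]\,\dd s .
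\]
By \eqref{density}, the derivative of $y\mapsto\PP(Y_s(y)<0)$ is $-\varphi_s(S_\beta^{-1}(y))$. It is at most $-c/r$ for $y\in J$ and $s\in[u/2,u]$. Hence $\E(|J'|-r)^2\ge cr^2$, while $\E(|J'|-r)^4\le Cr^4$ by Lemma \ref{lem:flow}(i). The Paley--Zygmund inequality yields $\E[(|J'|-r)^2\wedge r^2]\ge2c_1r^2$ for some $c_1>0$. Finally,
\[
f(x)\le f(r)+f'(r)(x-r)-\frac\kappa2\big((x-r)^2\wedge r^2\big),\qquad x\ge0,
\]
and \eqref{concave} follows on taking expectations.
\end{proof}

\subsection{Proof of Lemma \ref{lem:transform}}\label{app:transform}

\begin{proof}
Let $H_1$ be increasing and piecewise linear, with $(1+\beta_i)H_1'(a_i+)=(1-\beta_i)H_1'(a_i-)$ for every $i$. By the It\^o--Tanaka formula, $H_1(X)$ solves an equation without local times. Its drift $\mu_1$ is bounded, and its diffusion coefficient $\sigma_1=(H_1'\sigma)\circ H_1^{-1}$ has the stated ratios of one-sided limits.

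We next use a transformation of Zvonkin type \cite{Zvonkin}. Put $\lambda:=2\|\mu_1\|_\infty+1$, and let $p$ be the locally absolutely continuous solution of the linear equation
\[
\tfrac12\sigma_1(x)^2p'(x)+\mu_1(x)p(x)=\lambda\sgn(x)(1-p(x)),\qquad p(0)=1 .
\]
The quantity $\sgn(x)p'(x)$ is negative where $p\ge2$ and positive where $0\le p\le2/3$. Hence $2/3\le p\le2$, and $p$ is Lipschitz. The right side of the equation is then bounded and Lipschitz, because $p(0)=1$. Set $H_2(x):=\int_0^xp$ and $H:=H_2\circ H_1$. It\^o's formula gives \eqref{reduced} with
\[
b\circ H_2=\lambda\sgn(\cdot)(1-p),\qquad\tilde\sigma\circ H_2=p\,\sigma_1 .
\]
The ratios are unchanged, since $p$ is continuous. The value of $\tilde\sigma$ at a single point does not affect the equation, so we may take it continuous at the points with $\bar\beta_i=0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:step}}\label{app:step}

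\begin{proof}
Put $\delta:=h^{1/4}$ and $n:=\lceil h^{-2/\gamma_1}\rceil$. If $\dist(z,\mathcal P)>\delta$, let $I:=[z-\delta,z+\delta]$. Otherwise let $I:=[a-2\delta,a+2\delta]$, where $a$ is the nearest point of $\mathcal P$; for small $h$ it is the only one in $I$. Let $\bar\sigma$ equal $\tilde\sigma$ on $I$, extended by its values at the endpoints. Let $\bar Z$ solve \eqref{reduced} from $z$ with $\bar\sigma$ in place of $\tilde\sigma$. The two solutions agree until they leave $I$, which happens before time $h$ with probability at most $Ce^{-c/\sqrt h}$. Therefore $\E|Z_h(z)-\bar Z_h|\le Ch^2$.

In the first case the coefficients of $\bar Z$ are bounded and Lipschitz, uniformly in $z$ and $h$. The Euler scheme with $n$ steps then has mean error at most $Cn^{-1/2}\le Ch^2$ \cite[Theorem 10.2.2]{KP}.

In the second case let $\bar\beta$ be the effective skewness belonging to $a$, and put
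\[
G(x):=\int_a^x\frac{\sigma_{\bar\beta}(v-a)}{\bar\sigma(v)}\,\dd v .
\]
By Lemma \ref{lem:transform} the integrand has equal one-sided limits at $a$. So $G'$ is Lipschitz and lies between two positive constants. Thus $G(\bar Z)$ has diffusion coefficient $\sigma_{\bar\beta}(G(\bar Z))$ and a bounded drift. By Lemma \ref{lem:stab}, $G(\bar Z_h)$ is within $Ch$ in $L^1$ of $Y_h$, where $Y$ solves \eqref{obm} with parameter $\bar\beta$ and starts from $h^2\lfloor G(z)/h^2\rfloor$. Theorem \ref{thm:sbm}, rescaled to $[0,h]$, approximates $Y_h$ with error at most $Cn^{-\gamma_1}\le Ch^2$. Apply $G^{-1}$ to its output. Only countably many starting points for $Y$ occur, so the method is measurable in $z$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:kernel}}\label{app:kernel}

\begin{proof}
Write $L_t=L^X(t,0)$. The process $|X|$ is a reflected Brownian motion with boundary term $L$, and the excursions of $X$ are independently positive with probability $(1+\beta)/2$; see \cite{Lejay}. So on $\{L_t>0\}$ the pair $(X_t,L_t)$ has density
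\[
(1+\beta\sgn z)\,\frac{|x|+|z|+l}{t}\,\varphi_t(|x|+|z|+l).
\]
Substitute $l=u/\beta$ and $z=x+w+u$, and put $\varrho_\beta(u):=|x|+|x+w+u|+u/\beta$. Since $\varrho_\beta'(u)=(1+\beta\sgn z)/\beta$, integration gives
\[
\PP(\beta L_t>u,\ B_t\in\dd w)=\varphi_t(\varrho_\beta(u))\,\dd w,\qquad u\ge0 .
\]
This density is continuous in $(t,w)$. Up to time $t<h$, the bridge has density $\varphi_{h-t}(w-B_t)/\varphi_h(w)$ with respect to Wiener measure. Letting $t\uparrow h$, we find for every $w$ that $X_h=x+w+U$ under the bridge, where $U\ge0$ and
\[
\PP(U>u)=\frac{\varphi_h(\varrho_\beta(u))}{\varphi_h(w)},\qquad u\ge0 .
\]
The atom of $U$ at $0$ does not depend on $\beta$. Given $U>0$, its tail is $e^{-H_\beta(u)}$, where
\[
H_\beta(u):=\frac{\varrho_\beta(u)^2-\varrho_\beta(0)^2}{2h}.
\]
Uniformly in $x,w,h,u$ we have $\varrho'_{\beta+\varepsilon}/\varrho'_\beta=1+O(\varepsilon)$, and $\varrho_{\beta+\varepsilon}(0)=\varrho_\beta(0)\ge0$. Hence the ratios $\varrho_{\beta+\varepsilon}/\varrho_\beta$, $H'_{\beta+\varepsilon}/H'_\beta$ and $H_{\beta+\varepsilon}/H_\beta$ are also $1+O(\varepsilon)$. The density $\mathcal L$ equals $1$ on $\{U=0\}$. On $\{U>0\}$,
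\[
\mathcal L=\frac{H'_{\beta+\varepsilon}(U)}{H'_\beta(U)}\,e^{H_\beta(U)-H_{\beta+\varepsilon}(U)},\qquad\text{so that}\qquad|\log\mathcal L|\le C\varepsilon\,(1+H_\beta(U)).
\]
Given $U>0$, the variable $H_\beta(U)$ is standard exponential. Therefore $\E\mathcal L^2-1=\E(\mathcal L-1)^2\le C\varepsilon^2$ for small $\varepsilon$.
\end{proof}

\end{document}
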